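\documentclass[a4paper,11pt]{article}
\usepackage[textwidth=430pt,textheight=630pt]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[normalem]{ulem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\IR}{\mathbb{R}}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\frg}{\mathfrak{g}}
\newcommand{\frs}{\mathfrak{s}}
\newcommand{\frL}{\mathfrak{L}}
\newcommand{\caA}{\mathcal{A}}
\newcommand{\caE}{\mathcal{E}}
\newcommand{\caF}{\mathcal{F}}
\newcommand{\caH}{\mathcal{H}}
\newcommand{\caI}{\mathcal{I}}
\newcommand{\caM}{\mathcal{M}}
\newcommand{\caQ}{\mathcal{Q}}
\newcommand{\sfC}{\mathsf{C}}
\newcommand{\sfH}{\mathsf{H}}
\newcommand{\sfK}{\mathsf{K}}
\newcommand{\sfd}{\mathsf{d}}
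\newcommand{\rmd}{\mathrm{d}}
\newcommand{\CS}{\mathrm{CS}}
\newcommand{\eps}{\varepsilon}
\newcommand{\rep}[2]{(\mathbf{#1},\mathbf{#2})}

\title{\bf A Non-Abelian Gauge Theory with (2,0) Superconformal Symmetry in Six Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every metric Lie algebra, we construct a classical gauge theory in six dimensions that has a local action and the full $(2,0)$ superconformal symmetry $\mathfrak{osp}(8^*|4)$. Its field equations state that a connection on superspace is flat along the supercharges of rank one. In components, they involve an ordinary connection and finitely many adjoint fields. They follow from a polynomial, Lorentz invariant action, with no background vector field and no constraint imposed by hand. Every solution of the linearized equations extends to all orders in perturbation theory, and every solution of five-dimensional maximally supersymmetric Yang--Mills theory is an exact solution. The theory is of fourth order in the connection and is not unitary. We show that its linearized multiplet is irreducible, and that it occurs in every superconformal theory of adjusted higher connections on superspace whose linearized fake curvature carries the five-dimensional scalars.
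\end{abstract}

\tableofcontents

\section{Introduction and results}

\paragraph{Motivation.} Much of the interest in non-abelian higher gauge theory comes from one problem in M-theory. Coincident M5-branes are governed by a six-dimensional theory with $(2,0)$ superconformal symmetry, which reduces on a circle to five-dimensional maximally supersymmetric Yang--Mills theory. It is a long-standing question whether any classical field theory combines these features: non-abelian interactions, $(2,0)$ superconformal symmetry, a local action, and the five-dimensional theory among its solutions. See~\cite{SS18,Cha18,Lam19} for its history.

The known candidates each give up something. The twistor construction of Saemann and Wolf~\cite{SW14} has all the supersymmetry, but its connections on principal 3-bundles are fake flat. The models of~\cite{SSW11,SS18} have only $(1,0)$ supersymmetry, as do the fourth-order gauge theory of Ivanov, Smilga and Zupnik~\cite{ISZ05} and its recent extension~\cite{BBIS26}. Closest to the goal are the $(2,0)$ equations of Lambert and Papageorgakis~\cite{LP10} and Lambert's action for them~\cite{Lam19}. These contain a covariantly constant vector field, and constraints that are imposed separately make the interacting part five-dimensional. There are also no-go results, for deformations of chiral 2-forms~\cite{BHS99} and for unitary theories~\cite{CDI16,Cha18}.

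On the kinematical side, fake flatness is no longer an obstacle. It is removed by an adjustment~\cite{SS20,RSW26}. Adjusted connections on principal 3-bundles were constructed by Gagliardo, Saemann and Tellez-Dominguez~\cite{GST25}; see also~\cite{LW25,Wal26} for later work on adjustments. This leaves the dynamical question from which we start: if the fake curvature need not vanish, which equation should $(2,0)$ supersymmetry impose on it?

\paragraph{Key results.} In Section~\ref{sec:connections}, we identify a natural answer. The connection should be flat along those supercharges that have rank one as $4\times 4$ matrices. This condition is superconformally invariant, and it already makes sense for an ordinary Lie algebra $\frg$.

Our main result, Theorem~\ref{thm:main}, is that this condition is variational. For any metric Lie algebra, it is equivalent to the Euler--Lagrange equations of a gauge invariant, polynomial action on $\IR^{1,5}$, and this action is invariant under all of $\mathfrak{osp}(8^*|4)$. The fields are a connection $A$ and the adjoint fields listed in~\eqref{eq:fields}. Up to normalization, the action begins with
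\begin{equation}
S=\int\rmd^6x~\Big(\langle\partial^\mu F_{\mu\nu},\partial_\rho F^{\rho\nu}\rangle+\ldots\Big)~.
\end{equation}
The reason behind the theorem is algebraic. The ring of functions on $4\times4$ matrices of rank at most one is Gorenstein, and its top syzygy has exactly the degrees required for a Chern--Simons density of dimension six.

In Section~\ref{sec:linear}, we show that the equations contain no hidden degeneracies or constraints. The kinetic operator is invertible modulo gauge transformations away from the light cone (Theorem~\ref{thm:symbol}). Every smooth solution of the linearized equations, with arbitrary dependence on all six coordinates, extends to a perturbative solution to all orders (Theorem~\ref{thm:unobstructed}). Finally, the linear gauge invariant observables form an irreducible superconformal multiplet (Theorem~\ref{thm:irreducible}).

Our method is the pure spinor formalism. Flatness along pure spinors and the Chern--Simons form of the action are known from ten dimensions~\cite{How91,Ber01}; see~\cite{Ced14} for a review. The use of the Gorenstein property goes back to Movshev and Schwarz~\cite{MS04}. The papers~\cite{ESW21,EHSW22} attach a linear multiplet to any equivariant sheaf on a variety of square-zero supercharges, and they extract its components from Koszul homology. For $(2,0)$ supersymmetry, the full variety gives the abelian tensor multiplet, for which the construction of an action fails~\cite{Ced14}; see also~\cite{CJPS24}. We use the smallest stratum instead, whose syzygies are classical~\cite{Las78}. To our knowledge, the resulting non-abelian theory and the properties above are new.

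\paragraph{Applications.} In Section~\ref{sec:examples}, we embed all solutions of five-dimensional maximally supersymmetric Yang--Mills theory, for any spacelike direction of reduction. This direction is selected by the value of a dynamical field. We deduce that, for compact non-abelian $\frg$, no local field redefinition makes our equations linear.

We then return to adjusted connections. Our theory is not unitary, and we do not claim that it is the theory of M5-branes. However, Theorem~\ref{thm:necessity} shows that its multiplet cannot be avoided by a better choice of higher gauge algebra or adjustment. It occurs whenever the linearized fake curvature has the component that carries the five-dimensional scalars.

\section{Connections on (2,0) superspace}\label{sec:connections}

We first fix conventions and state the field equations in superspace, where their symmetry is easy to see.

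\subsection{Preliminaries}

Let $E\cong\IC^4$ be a chiral spinor representation of $\mathsf{Spin}(1,5)$, and let $W\cong\IC^4$ be the defining representation of the R-symmetry group $\mathsf{Sp}(2)=\mathsf{USp}(4)$, with symplectic form $\omega$. Both are quaternionic, so $E\otimes W$ is the complexification of a real representation $T$ of dimension $16$. We label representations of $\mathsf{Spin}(1,5)\times\mathsf{Sp}(2)$ by their dimensions, without distinguishing duals.

Let $\lambda^\alpha$ be linear coordinates on $T$. The quadratic forms in $\lambda$ decompose as
\begin{equation}\label{eq:quadrics}
(\wedge^2E^*\otimes\wedge^2W^*)\oplus(\odot^2E^*\otimes\odot^2W^*)=\rep{6}{1}\oplus\rep{6}{5}\oplus\rep{10}{10}~.
\end{equation}
We write $\lambda\Gamma^\mu\lambda$ and $\lambda\Gamma^{\mu I}\lambda$, with $\mu=0,\ldots,5$ and $I=1,\ldots,5$, for real bases of the first two summands. Over $\IC$, these 36 quadrics have the same span as the $2\times2$ minors of $\lambda\in E\otimes W$. A complex covector $p$ is an element of $\wedge^2E^*$. Its square $p^2$ is proportional to its Pfaffian, and $p_\mu\Gamma^\mu=p\otimes\omega$.

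Superspace has even coordinates $x^\mu$ and odd coordinates $\theta^\alpha$. It carries the vector fields
\begin{equation}
D_\alpha=\frac{\partial}{\partial\theta^\alpha}+\Gamma^\mu_{\alpha\beta}\theta^\beta\partial_\mu~,\qquad
\caQ_\alpha=\frac{\partial}{\partial\theta^\alpha}-\Gamma^\mu_{\alpha\beta}\theta^\beta\partial_\mu~.
\end{equation}
All brackets are graded, so that
\begin{equation}\label{eq:susy}
[D_\alpha,D_\beta]=-[\caQ_\alpha,\caQ_\beta]=2\Gamma^\mu_{\alpha\beta}\partial_\mu~,\qquad[\caQ_\alpha,D_\beta]=0~.
\end{equation}
As usual, fields and parameters of transformations take values in an auxiliary Grassmann algebra. Our conventions for the superconformal algebra $\frs=\mathfrak{osp}(8^*|4)$ are collected in Appendix~\ref{app:algebra}.

\subsection{Constraining the fake curvature}\label{ssec:constraint}

Let $\frL$ be a finite-dimensional $L_\infty$-algebra concentrated in non-positive degrees. An adjusted $\frL$-valued connection $(A,B,\ldots)$ has the 2-form fake curvature
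\begin{equation}\label{eq:fake}
\rmd A+\tfrac12\mu_2(A,A)+\mu_1(B)~,
\end{equation}
which does not depend on the adjustment~\cite[Section 2]{GST25}. The image of $A$ in the Lie algebra $\frg=\frL_0/\mu_1(\frL_{-1})$ is an ordinary connection, and its curvature $F$ is the image of~\eqref{eq:fake}. Any equation for the fake curvature has to say something about this connection, and so we begin with it.

Let $\frg$ be a finite-dimensional real Lie algebra. A $\frg$-valued connection on superspace is given by $\nabla_\alpha=D_\alpha+A_\alpha$ and $\nabla_\mu=\partial_\mu+A_\mu$. The lowest component of its curvature is
\begin{equation}\label{eq:Fab}
F_{\alpha\beta}=D_\alpha A_\beta+D_\beta A_\alpha+[A_\alpha,A_\beta]-2\Gamma^\mu_{\alpha\beta}A_\mu~.
\end{equation}

\begin{lemma}\label{lem:flat}
A connection with $F_{\alpha\beta}=0$ is flat.
\end{lemma}
\begin{proof}
The Bianchi identity gives $(\lambda\Gamma^\mu\lambda)\lambda^\alpha F_{\alpha\mu}=0$. Write $\lambda$ as a matrix $\lambda^{ai}$, so that the six quadrics become $g^{ab}=\omega_{ij}\lambda^{ai}\lambda^{bj}$. Multiplication maps $\rep{6}{1}\otimes\rep{4}{4}=\rep{20}{4}\oplus\rep{4}{4}$ to cubics. It is non-zero on the first summand, because $g^{12}\lambda^{1k}\neq0$. It is non-zero on the second, because $g^{[12}\lambda^{3]k}$ is a non-zero multiple of a $3\times3$ minor in a symplectic basis of $W$. Hence it is injective, and $F_{\alpha\mu}=0$. The next Bianchi identity is then $\Gamma^\mu_{\alpha\beta}F_{\mu\nu}=0$.
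\end{proof}

Decompose $F_{\alpha\beta}$ according to~\eqref{eq:quadrics}. Its $\rep{6}{1}$ part can be absorbed into $A_\mu$. Its $\rep{6}{5}$ part is the only one that can contain the five scalars of five-dimensional Yang--Mills theory. If we keep this part, one covariant linear constraint on $F_{\alpha\beta}$ remains.

\begin{definition}
A connection on superspace is \uline{rank-one flat} if
\begin{equation}\label{eq:constraint}
F_{\alpha\beta}=2\Gamma^{\mu I}_{\alpha\beta}X_{\mu I}
\end{equation}
for some $\frg$-valued superfield $X_{\mu I}$.
\end{definition}

To work with this condition, we introduce
\begin{equation}
R=\IR[\lambda]\big/(\lambda\Gamma^\mu\lambda,\,\lambda\Gamma^{\mu I}\lambda)~,\qquad
\sfK=\IR[\theta]\otimes R~,\qquad
\caA=C^\infty(\IR^{1,5})\otimes\sfK~.
\end{equation}
The variables $\lambda$ are even, and a superscript as in $\caA^n$ denotes the degree in $\lambda$. The odd derivation $Q=\lambda^\alpha D_\alpha$ of $\caA$ squares to zero by~\eqref{eq:susy}. For odd $\Psi\in\caA^1\otimes\frg$, set
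\begin{equation}
\caF=Q\Psi+\tfrac12[\Psi,\Psi]~,\qquad Q_\Psi=Q+[\Psi,-]~.
\end{equation}
Then $Q_\Psi\caF=0$ and $Q_\Psi^2=[\caF,-]$. Gauge transformations act by $\Psi\mapsto g^{-1}\Psi g+g^{-1}Qg$.

\begin{proposition}\label{prop:MC}
The assignment $\Psi=\lambda^\alpha A_\alpha$ is a gauge equivariant bijection between rank-one flat connections and solutions of $\caF=0$.
\end{proposition}
\begin{proof}
The equation $\caF=0$ says that $D_\alpha A_\beta+D_\beta A_\alpha+[A_\alpha,A_\beta]$ is of the form $2\Gamma^\mu_{\alpha\beta}A_\mu+2\Gamma^{\mu I}_{\alpha\beta}X_{\mu I}$. The superfields $A_\mu$ and $X_{\mu I}$ are then unique, and this is~\eqref{eq:constraint}.
\end{proof}

\subsection{Superconformal transformations}

Each $\xi\in\frs$ is a polynomial vector field on superspace with $[\xi,D_\alpha]=m_\alpha{}^\beta D_\beta$, where the matrix $m$ takes values in $\IR\oplus\mathfrak{so}(1,5)\oplus\mathfrak{sp}(2)$.

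\begin{proposition}\label{prop:lift}
The action of $\frs$ on superspace lifts uniquely to an action $\xi\mapsto\hat\xi$ on $\caA$ by derivations that commute with $Q$. In particular, rank-one flatness is superconformally invariant.
\end{proposition}
\begin{proof}
After including a Grassmann parameter, we may take $\xi$ to be even. Set
\begin{equation}
\hat\xi=\xi-\lambda^\alpha m_\alpha{}^\beta\frac{\partial}{\partial\lambda^\beta}~.
\end{equation}
This descends to $\caA$, because $\mathfrak{gl}(E)\oplus\mathfrak{gl}(W)$ preserves the span of the minors. The derivation $[\hat\xi,Q]$ annihilates functions on superspace and anticommutes with $Q$. Since $\lambda^\alpha=Q\theta^\alpha$, it vanishes. The same relation shows that the lift is unique, and hence that it preserves brackets.

The element $\hat\xi\Psi$ corresponds to the Lie derivative of the connection, and
\begin{equation}\label{eq:xiF}
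Q_\Psi(\hat\xi\Psi)=\hat\xi\caF~.
\end{equation}
Thus $\hat\xi\Psi$ solves the linearized equation whenever $\caF=0$.
\end{proof}

\section{The superconformal action}\label{sec:action}

We now reduce the superfield $\Psi$ to finitely many component fields, write down an action for them, and prove its invariance. Every inversion below is a finite geometric series, because an operator that raises the degree in $\theta$ is nilpotent.

\subsection{Component fields}

Split the differential as
\begin{equation}
Q=q+q_1~,\qquad q=\lambda^\alpha\frac{\partial}{\partial\theta^\alpha}~,\qquad q_1=(\lambda\Gamma^\mu\theta)\partial_\mu~.
\end{equation}
Then $(\sfK,q)$ is the Koszul complex of $R$. Let $\sfK^{n,i}$ be its part of degree $n$ in $\lambda$ and $i$ in $\theta$. By complete reducibility, there is a bigraded, $\mathsf{Spin}(1,5)\times\mathsf{Sp}(2)$-invariant decomposition
\begin{equation}
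\sfK=\sfH\oplus q\sfC\oplus\sfC\qquad\text{with}\qquad\ker q=\sfH\oplus q\sfC~.
\end{equation}
Let $\pi$ be the projection onto $\sfH$. Let $h$ be the inverse of $q:\sfC\to q\sfC$, extended by zero on $\sfH\oplus\sfC$. Then $h$ raises the degree in $\theta$ by one, $hq$ is the projection onto $\sfC$, and
\begin{equation}\label{eq:contraction}
qh+hq=1-\pi~,\qquad h^2=h\pi=\pi h=q\pi=\pi q=0~.
\end{equation}

The space $\sfH$ is described in Theorem~\ref{thm:syzygies}. We have $\sfH^0=\IR$, $\sfH^3=\sfH^{3,9}\cong\IR$, and $\sfH^n=0$ for $n>3$. We write $\tau:\sfK^3\to\IR$ for the projection $\pi$ in degree three. It is invariant, and
\begin{equation}\label{eq:pairing}
\sfH^{1,i}\times\sfH^{2,9-i}\to\IR~,\qquad(u,v)\mapsto\tau(uv)
\end{equation}
is a perfect pairing.

Set $\caH=C^\infty(\IR^{1,5})\otimes\sfH$. The \uline{component fields} are the coefficients of an odd element $\varphi\in\caH^1\otimes\frg$. We assign dimension $-1$ to $x$, dimension $-\frac12$ to $\theta$ and $\lambda$, and dimension $0$ to $\varphi$. The fields are then as follows:
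\begin{equation}\label{eq:fields}
\begin{array}{c|c|l|c}
i&\text{dimension}&\text{representation}&\dim\sfH^{1,i}\\\hline
1&1&\rep{6}{1}\oplus\rep{6}{5}&36\\
2&3/2&\rep{20}{4}\oplus\rep{4}{16}\oplus\rep{4}{4}&160\\
3&2&\rep{45}{1}\oplus\rep{15}{10}\oplus\rep{15}{5}\oplus\rep{1}{35}\oplus\rep{1}{10}&315\\
4&5/2&\rep{36}{4}\oplus\rep{4}{20}\oplus\rep{4}{16}&288\\
5&3&\rep{10}{10}&100
\end{array}
\end{equation}
Fields of integer dimension are bosons, and the others are fermions. The two representations in the first row occur only once in $\sfK^{1,1}=T^*\otimes T^*$, so
\begin{equation}\label{eq:expansion}
\varphi=A_\mu\,(\lambda\Gamma^\mu\theta)+X_{\mu I}\,(\lambda\Gamma^{\mu I}\theta)+\ldots~.
\end{equation}

The homological perturbation lemma~\cite{Cra04}, applied to~\eqref{eq:contraction}, states that the operators
\begin{equation}\label{eq:transfer}
\iota=(1+hq_1)^{-1}\big|_\caH~,\quad\pi'=\pi(1+q_1h)^{-1}~,\quad h'=(1+hq_1)^{-1}h~,\quad\sfd=\pi q_1\iota
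\end{equation}
satisfy
\begin{equation}\label{eq:transfer2}
\sfd^2=0~,\quad Q\iota=\iota\sfd~,\quad\pi'Q=\sfd\pi'~,\quad\pi'\iota=1~,\quad Qh'+h'Q=1-\iota\pi'~.
\end{equation}
They are differential operators with constant coefficients. We need two pieces of $\sfd$ explicitly:
\begin{equation}\label{eq:graddiv}
\sfd\eps=(\lambda\Gamma^\mu\theta)\partial_\mu\eps\quad\text{for }\eps\in\caH^0~,\qquad
\sfd u=\partial_\mu\tau\big((\lambda\Gamma^\mu\theta)u\big)\quad\text{for }u\in\caH^{2,8}~.
\end{equation}
The first formula holds because $\lambda\Gamma^\mu\theta\in\sfH$, and the second because all other terms have degree greater than $9$ in $\theta$. By~\eqref{eq:pairing}, every vector field is of the form $\tau((\lambda\Gamma^\mu\theta)u)$.

\subsection{Component equations}

For a given $\Psi$, define the differential operators
\begin{equation}
N=q_1+[\Psi,-]~,\qquad U=(1+hN)^{-1}~.
\end{equation}
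Thus $Q_\Psi=q+N$. The operator $U-1$ raises the degree in $\theta$ and takes values in $\sfC$.

For each $\varphi$, let $\Psi(\varphi)$ be the unique solution of
\begin{equation}\label{eq:Psi}
\Psi=\varphi-h\big(q_1\Psi+\tfrac12[\Psi,\Psi]\big)~.
\end{equation}
Its part of degree $i$ in $\theta$ is given by the finite recursion
\begin{equation}\label{eq:recursion}
\Psi_i=\varphi_i-h\Big(q_1\Psi_{i-2}+\tfrac12\sum_{j+k=i-1}[\Psi_j,\Psi_k]\Big)~,\qquad\Psi_i=0\quad\text{for }i\leq0~.
\end{equation}
It is therefore polynomial in $\varphi$ and its derivatives. We set $\caE(\varphi)=\pi\caF\in\caH^2\otimes\frg$, where $\caF$ is the curvature of $\Psi(\varphi)$.

\begin{proposition}\label{prop:components}
For $\Psi=\Psi(\varphi)$ and any variation $\delta\varphi$, we have
\begin{equation}\label{eq:U}
\delta\Psi=U\delta\varphi~,\qquad\caF=U\caE~.
\end{equation}
The map $\varphi\mapsto\Psi(\varphi)$ is equivariant for $\theta$-independent gauge transformations, under which $A_\mu$ is a connection and all other component fields are adjoint. It identifies solutions of $\caE=0$ modulo these transformations with rank-one flat connections modulo all gauge transformations.
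\end{proposition}
\begin{proof}
Since $hq$ projects onto $\sfC$, equation~\eqref{eq:Psi} is equivalent to
\begin{equation}\label{eq:slice}
h\Psi=0~,\qquad h\caF=0~,\qquad\pi\Psi=\varphi~.
\end{equation}
Varying~\eqref{eq:Psi} gives $(1+hN)\delta\Psi=\delta\varphi$. The Bianchi identity and $h\caF=0$ give $\caF=\pi\caF+hq\caF=\caE-hN\caF$. This proves~\eqref{eq:U}. In particular, $\caF=0$ if and only if $\caE=0$.

For $\theta$-independent $g$, the element $g^{-1}Qg=(\lambda\Gamma^\mu\theta)g^{-1}\partial_\mu g$ lies in $\caH^1\otimes\frg$. Hence $g$ preserves the first two conditions in~\eqref{eq:slice} and acts on $\varphi$ as stated.

Now let $\eps\in\caA^0\otimes\frg$ have lowest term $\eps_k$ of degree $k\geq1$ in $\theta$. The gauge transformation $\exp\eps$ changes $\Psi$ by $q\eps_k$ plus terms of degree at least $k$. It therefore changes $h\Psi$ by $\eps_k$ plus terms of higher degree. By induction on $k$, every $\Psi$ is brought to the gauge $h\Psi=0$ by a unique transformation that is trivial at $\theta=0$. A solution of $\caF=0$ in this gauge satisfies~\eqref{eq:slice} with $\varphi=\pi\Psi$, and the remaining gauge transformations are the $\theta$-independent ones.
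\end{proof}

By~\eqref{eq:Fab}, the fields $A_\mu$ and $X_{\mu I}$ in~\eqref{eq:expansion} are the values at $\theta=0$ of the superfields of the same names.

\subsection{The action and its Euler--Lagrange equations}

From now on, $\frg$ is \uline{metric}, that is, it carries an invariant non-degenerate symmetric bilinear form $\langle-,-\rangle$. For compactly supported $a\in\caA^3$, set
\begin{equation}
\caI(a)=\int\rmd^6x~\tau(a)~.
\end{equation}
We have $\caI\circ Q=0$, because $\tau q=0$ and $\tau q_1$ is a total derivative. The element
\begin{equation}
\CS(\Psi)=\tfrac12\langle\Psi,Q\Psi\rangle+\tfrac16\langle\Psi,[\Psi,\Psi]\rangle\in\caA^3
\end{equation}
satisfies the usual identities
\begin{equation}\label{eq:CS}
\delta\CS=\langle\delta\Psi,\caF\rangle-\tfrac12Q\langle\Psi,\delta\Psi\rangle~,\qquad Q\,\CS=\tfrac12\langle\caF,\caF\rangle~.
\end{equation}

\begin{definition}
The \uline{$(2,0)$ gauge theory} of $\frg$ is defined by the action
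\begin{equation}\label{eq:action}
S[\varphi]=\int\rmd^6x~\tau\Big(\CS\big(\Psi(\varphi)\big)\Big)~.
\end{equation}
\end{definition}

We evaluate $S$ on compactly supported fields. Its Euler--Lagrange equations are local and apply to all smooth fields. The Lagrangian is a Lorentz and $\mathsf{Sp}(2)$-invariant polynomial in the fields and their derivatives. It has dimension $\frac12(3+9)=6$.

\begin{proposition}\label{prop:EL}
The action~\eqref{eq:action} is invariant under infinitesimal gauge transformations. Its variation is
\begin{equation}\label{eq:variation}
\delta S=\caI\langle\delta\varphi,(1+Z)\caE\rangle~,
\end{equation}
where $Z$ is a nilpotent differential operator on $\caH^2\otimes\frg$ whose coefficients are polynomial in $\varphi$ and its derivatives. Hence the Euler--Lagrange equations are equivalent to $\caE=0$.
\end{proposition}
\begin{proof}
By~\eqref{eq:CS} and~\eqref{eq:U},
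\begin{equation}\label{eq:variation2}
\delta S=\caI\langle U\delta\varphi,\caF\rangle=\caI\langle U\delta\varphi,U\caE\rangle~.
\end{equation}
For a gauge transformation, $U\delta\varphi=Q_\Psi\eps$, and
\begin{equation}\label{eq:gaugeinv}
\caI\langle Q_\Psi\eps,\caF\rangle=\caI\big(Q\langle\eps,\caF\rangle\big)=0\qquad\text{for all }\eps\in\caA^0\otimes\frg~.
\end{equation}

In general, write $U=1+(U-1)$ in both arguments of~\eqref{eq:variation2}. The leading term is $\caI\langle\delta\varphi,\caE\rangle$. Consider any other term, involving the parts $\delta\varphi_i$ and $\caE_j$ of degrees $i$ and $j$ in $\theta$. It vanishes unless $i+j<9$. After integration by parts, the perfect pairing~\eqref{eq:pairing} lets us write it as $\caI\langle\delta\varphi_i,Z_{ij}\caE_j\rangle$, with $Z_{ij}\caE_j$ of degree $9-i>j$. The sum $Z$ of these operators raises the degree in $\theta$, so it is nilpotent.
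\end{proof}

\subsection{Invariance and existence theorem}

The functional $\caI$ extracts a single component, so it need not be superconformally invariant. We first show that it is invariant up to homotopy.

A \uline{local functional} of degree $n$ is a map $a\mapsto\int\rmd^6x\,f_x(a(x))$ on compactly supported elements of $\caA^n$, where $f_x\in(\sfK^n)^*$ is polynomial in $x$. By integration by parts, local functionals are preserved under composition with differential operators that have polynomial coefficients.

\begin{lemma}\label{lem:trace}
For every $\xi\in\frs$, there is a local functional $\sigma_\xi$ of degree $4$ with $\caI\circ\hat\xi=\sigma_\xi\circ Q$.
\end{lemma}
\begin{proof}
Let $V$ be the space of local functionals $f$ of degree $3$ with $fQ=0$, modulo those of the form $\sigma Q$. We claim that $V$ is one-dimensional and spanned by $\caI$.

Identify $\caH^3$ with the smooth functions. Then $f\iota(u)=\int\rmd^6x\,\rho u$ for some polynomial $\rho$. We have $f\iota\sfd=fQ\iota=0$, and by~\eqref{eq:graddiv} the image of $\sfd$ contains all divergences. Hence $\rho$ is constant. Since $\pi h=0$, we also have $\caI\iota(u)=\int\rmd^6x\,u$. Thus $f_0=f-\rho\,\caI$ satisfies $f_0\iota=0$ and $f_0Q=0$, and~\eqref{eq:transfer2} gives $f_0=(f_0h')Q$. Moreover, $\caI$ is not of the form $\sigma Q$, because $Q\iota=\iota\sfd$ vanishes on $\caH^3$. This proves the claim.

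By Proposition~\ref{prop:lift}, $\frs$ acts on $V$. Since $[\frs,\frs]=\frs$, any one-dimensional representation of $\frs$ is trivial.
\end{proof}

The failure of invariance is therefore quadratic in the curvature, and such a failure can be absorbed into the transformation law. This gives our main result.

\begin{theorem}\label{thm:main}
Let $\frg$ be a metric Lie algebra. Then~\eqref{eq:action} is a local, polynomial and gauge invariant action on $\IR^{1,5}$ for the fields~\eqref{eq:fields}, with the following properties.
\begin{enumerate}
\item[(i)] Its classical solutions modulo gauge transformations are the rank-one flat connections modulo gauge transformations.
\item[(ii)] For every $\xi\in\mathfrak{osp}(8^*|4)$, there is a transformation $\delta_\xi\varphi$, polynomial in $x$, $\varphi$ and the derivatives of $\varphi$, such that $\delta_\xi S=0$ off shell.
\item[(iii)] On solutions, $\delta_\xi$ is the Lie derivative of the connection along $\xi$, followed by a gauge transformation. In particular, the $\delta_\xi$ realize $\mathfrak{osp}(8^*|4)$ on solutions modulo gauge transformations.
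\end{enumerate}
\end{theorem}
\begin{proof}
Gauge invariance and (i) follow from Propositions~\ref{prop:components} and~\ref{prop:EL}.

For (ii), take $\xi$ to be even as before, and let $\Psi=\Psi(\varphi)$. Since $\hat\xi$ is a derivation commuting with $Q$, the element $\hat\xi\CS$ is the variation of $\CS$ for $\delta\Psi=\hat\xi\Psi$. Lemma~\ref{lem:trace} and~\eqref{eq:CS} give
\begin{equation}\label{eq:anomaly}
\caI\langle\hat\xi\Psi,\caF\rangle=\caI(\hat\xi\CS)=\tfrac12\sigma_\xi\langle\caF,\caF\rangle~.
\end{equation}

Next, we compare $\hat\xi\Psi$ with a variation of the component fields. Define
\begin{equation}
\eps=Uh\hat\xi\Psi~,\qquad\eta=\hat\xi\Psi-Q_\Psi\eps~,\qquad v=\pi\eta~,\qquad w=\eta-Uv~.
\end{equation}
On $\sfC$-valued elements, $hQ_\Psi$ equals $1+hN=U^{-1}$. As $\eps$ is $\sfC$-valued, we obtain $h\eta=0$. Hence $hw=0$ and $\pi w=0$, so $w$ is $\sfC$-valued as well. Furthermore,
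\begin{equation}
hQ_\Psi Uv=(Uv-v)+hNUv=0~.
\end{equation}
Applying $hQ_\Psi$ to $w$ and using~\eqref{eq:xiF} therefore yields
\begin{equation}\label{eq:w}
w=Uh\big(\hat\xi\caF-[\caF,\eps]\big)~.
\end{equation}
By~\eqref{eq:variation2}, \eqref{eq:gaugeinv} and~\eqref{eq:anomaly}, the variation of $S$ for $\delta\varphi=v$ is
\begin{equation}\label{eq:defect}
\caI\langle Uv,\caF\rangle=\tfrac12\sigma_\xi\langle\caF,\caF\rangle-\caI\langle w,\caF\rangle~.
\end{equation}

By~\eqref{eq:w}, both terms on the right are local and bilinear in $\caF$. In the second argument of each, substitute
\begin{equation}
\caF=U(1+Z)^{-1}\big((1+Z)\caE\big)~.
\end{equation}
Here $U(1+Z)^{-1}$ is a differential operator, so we can integrate by parts. Using~\eqref{eq:pairing}, the right-hand side of~\eqref{eq:defect} becomes $\caI\langle r,(1+Z)\caE\rangle$. The element $r\in\caH^1\otimes\frg$ is linear in $\caF$ and its derivatives, with coefficients polynomial in $x$, $\varphi$ and the derivatives of $\varphi$. By~\eqref{eq:variation}, the transformation
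\begin{equation}
\delta_\xi\varphi=v-r
\end{equation}
leaves $S$ invariant.

On solutions, $r=w=0$. Thus $\delta_\xi\Psi=Uv=\hat\xi\Psi-Q_\Psi\eps$, which proves (iii).
\end{proof}

\section{The linearized theory}\label{sec:linear}

An invariant action could still be degenerate, or it could imply further constraints at higher order in the fields. We now exclude both possibilities. The linearization of $\caE$ at $\varphi=0$ is $\sfd$, so the linearized theory is the tensor product of $\frg$ with the complex
\begin{equation}
\caH^0\xrightarrow{~\sfd~}\caH^1\xrightarrow{~\sfd~}\caH^2\xrightarrow{~\sfd~}\caH^3
\end{equation}
of gauge parameters, fields, equations and Noether identities.

\subsection{The kinetic operator}

For a complex covector $p$, let $\sfd_p$ and $Q_p$ be the maps obtained by replacing $\partial_\mu$ with $p_\mu$.

\begin{theorem}\label{thm:symbol}
The complex $(\sfH_\IC,\sfd_p)$ is exact whenever $p^2\neq0$. Moreover, there are an integer $k\geq1$ and a differential operator $J$ of degree $-1$ with constant coefficients such that
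\begin{equation}\label{eq:J}
\sfd J+J\sfd=\Box^k~.
\end{equation}
\end{theorem}
\begin{proof}
If $p^2\neq0$, then $p$ is a symplectic form on $E$, with stabilizer $\mathfrak{k}=\mathfrak{sp}(E,p)$. By~\eqref{eq:transfer2}, the cohomology $Y$ of $(\sfK_\IC,Q_p)$ is $\mathfrak{k}$-equivariantly isomorphic to that of $(\sfH_\IC,\sfd_p)$. In particular, it is finite-dimensional.

By~\eqref{eq:susy}, the operators $\caQ_\alpha$ make $Y$ a module over the Clifford algebra of the non-degenerate form $-p\otimes\omega$ on $E\otimes W$. This algebra is the endomorphism algebra of the spinor module $\Sigma$, which has dimension $256$. The action of $\mathfrak{k}$ on the $\caQ_\alpha$ is implemented by quadratic elements of the Clifford algebra. Subtracting these from the given action on $Y$ leaves an action of $\mathfrak{k}$ that commutes with the Clifford algebra. Hence $Y\cong\Sigma\otimes Y_0$ as a $\mathfrak{k}$-module, for some $\mathfrak{k}$-module $Y_0$.

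The weights of $\mathfrak{k}$ on $E\otimes W$ are $(\pm1,0)$ and $(0,\pm1)$, each with multiplicity four. The highest weight of $\Sigma$ is half the sum of the positive ones, which is $(2,2)$. If $Y_0$ had a highest weight vector of weight $(m_1,m_2)$, then $Y$ would contain the irreducible representation of highest weight $(m_1+2,m_2+2)$. This is excluded by Lemma~\ref{lem:hooks}, since $Y$ is a subquotient of $\sfH_\IC$. Thus $Y=0$.

Now regard $\sfd_p$ as the differential of a bounded complex of finitely generated free modules over $\IC[p][1/p^2]$. All its fibres are exact. By Nakayama's lemma, it is exact, and hence contractible. Clearing the denominators in a contracting homotopy and taking real parts gives~\eqref{eq:J}.
\end{proof}

Composing $J$ with the retarded or advanced Green's operator of $\Box^k$ gives propagators for the theory. The theorem also determines the kinetic term of the connection.

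\begin{corollary}
The part of $S$ that is quadratic in $A_\mu$ and contains no other field is a non-zero multiple of $\int\rmd^6x\,\langle\partial^\mu f_{\mu\nu},\partial_\rho f^{\rho\nu}\rangle$, where $f=\rmd A$.
\end{corollary}
\begin{proof}
Lorentz invariance, gauge invariance and dimension force this part to be such a multiple. By~\eqref{eq:fields}, the $\mathsf{Sp}(2)$-invariant fields are $\rep{6}{1}$ and $\rep{45}{1}$. Under $\mathfrak{k}$, we have $\mathbf6=\mathbf5\oplus\mathbf1$ and $\mathbf{45}=\mathbf{35}\oplus\mathbf{10}$. The transverse polarizations of $A_\mu$ thus form the only copy of $\rep{5}{1}$ in $\sfH^1$, and the Hessian of $S$ pairs them with no other component. If the multiple were zero, they would be $\sfd_p$-closed by~\eqref{eq:variation}. They are not exact by~\eqref{eq:graddiv}, which contradicts Theorem~\ref{thm:symbol}.
\end{proof}

\subsection{Perturbative solutions}

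\begin{theorem}\label{thm:unobstructed}
Every smooth solution $\varphi^{(1)}$ of the linearized equations on $\IR^{1,5}$ extends to a formal power series $t\varphi^{(1)}+t^2\varphi^{(2)}+\ldots$ with smooth coefficients that solves the full equations.
\end{theorem}
\begin{proof}
We first show that the cohomology of $(\caH,\sfd)$ vanishes in degree two. Let $u\in\caH^2$ with $\sfd u=0$. By solving a Cauchy problem, choose $v$ with $\Box^kv=u$. The function $f=\sfd v$ satisfies $\Box^kf=0$. Let $j$ be the solution of $\Box^kj=0$ whose Cauchy data at $x^0=0$ are $x^1$-antiderivatives of those of $f$. By uniqueness, $\partial_1j=f$. By~\eqref{eq:graddiv}, there is a constant $e\in\sfH^{2,8}$ with $\sfd(je)=\partial_1j$. After replacing $v$ by $v-je$, we have $\Box^kv=u$ and $\sfd v=0$. Then~\eqref{eq:J} gives $u=\sfd Jv$.

By~\eqref{eq:transfer2}, the cohomology of $(\caA,Q)$ vanishes in degree two as well. Starting from $\Psi^{(1)}=\iota\varphi^{(1)}$, we have to solve
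\begin{equation}
Q\Psi^{(n)}=-\tfrac12\sum_{0<l<n}[\Psi^{(l)},\Psi^{(n-l)}]~.
\end{equation}
If the lower equations hold, the right-hand side is $Q$-closed by the Bianchi identity, and so it is exact. Subtracting $Qh'\Psi^{(n)}$ from a solution gives the solution $\iota\pi'\Psi^{(n)}+h'Q\Psi^{(n)}$, which is annihilated by $h$. With this choice at each order, Proposition~\ref{prop:components} shows that $\varphi^{(n)}=\pi\Psi^{(n)}$ is the required series.
\end{proof}

\subsection{Irreducibility of the multiplet}

Take $\frg=\IR$. The polynomial solutions modulo gauge transformations form the $\frs$-module $H^1(\IC[x]\otimes\sfK,Q)$, which is graded by dimension. Let $\caM$ be its graded dual. This is the module of gauge invariant linear observables at the origin.

\begin{theorem}\label{thm:irreducible}
The $\frs$-module $\caM$ is irreducible. It is generated by the primary $X_{\mu I}$, which has dimension $1$ and transforms in $\rep{6}{5}$.
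\end{theorem}
\begin{proof}
By~\eqref{eq:transfer2}, $\caM$ is a subquotient of the span of the fields~\eqref{eq:fields} and their derivatives, compatibly with dimension, Lorentz symmetry and R-symmetry. Constant $A_\mu$ are pure gauge, while constant $X_{\mu I}$ are non-trivial solutions. The part of lowest dimension is therefore $\caM_1=\rep{6}{5}$, and it is primary.

Suppose that a polynomial solution is annihilated by the submodule generated by $\caM_1$. Then all derivatives of its superfield $X_{\mu I}$ vanish at the origin, so $X_{\mu I}=0$. By Lemma~\ref{lem:flat} and the Poincar\'e lemma, the solution is pure gauge. Hence $\caM_1$ generates $\caM$. By~\eqref{eq:casimir}, the Casimir element acts on $\caM_1$, and so on all of $\caM$, by $3+5-8=0$.

A proper non-zero submodule would contain an irreducible primary subspace of dimension $\Delta\geq\frac32$. In the notation of Appendix~\ref{app:algebra}, it would satisfy
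\begin{equation}\label{eq:singular}
\Delta(\Delta+2)+c_L=c_R~.
\end{equation}
We go through the representations of $\mathsf{Sp}(2)$ in~\eqref{eq:fields}. Derivatives do not change them and raise $\Delta$ by integers.
\begin{itemize}
\item For $\mathbf1$ and $\mathbf4$, we have $c_R\leq5<\Delta(\Delta+2)$.
\item For $\mathbf5$, we have $c_R=8$. This requires a Lorentz scalar with $\Delta=2$.
\item For $\mathbf{10}$, we have $c_R=12$. This requires $\Delta=2$ and $c_L=4$, which is not a possible value.
\item For $\mathbf{16}$, we have $c_R=15$. At $\Delta=\frac32$, only the Lorentz representation $\mathbf4$ occurs, and the left-hand side of~\eqref{eq:singular} is $9$. What remains is a $\mathbf4$ with $\Delta=\frac52$.
\item For $\mathbf{20}$, we have $c_R=21$. The left-hand side is $15$ at $\Delta=\frac52$ and at least $23$ for larger $\Delta$.
\item For $\mathbf{35}$, we have $c_R=24$. The left-hand side is $8$ at $\Delta=2$ and $20$ at $\Delta=3$. What remains is a Lorentz scalar with $\Delta=4$.
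\end{itemize}

This leaves three candidates. The only $\rep{1}{5}$ of dimension $2$ is $\partial^\mu X_{\mu I}$. The divergence of a conformal primary vector in six dimensions is primary only if the vector has dimension $5$. Since $X_{\mu I}$ has dimension $1$, this candidate is excluded.

For the other two, we use Lemma~\ref{lem:descendant}. The product of the supercharges with $\rep{4}{16}$ contains a constituent with $\mathsf{Sp}(2)$ highest weight $(2,2)$ and Lorentz representation $\mathbf{10}$ or $\mathbf{15}$, depending on chirality. At $\Delta=3$, its Casimir value is $15+9-20$ or $15+8-20$. The product of the supercharges with $\rep{1}{35}$ contains a constituent with $\mathsf{Sp}(2)$ highest weight $(3,2)$ and Lorentz representation $\mathbf4$. At $\Delta=\frac92$, its Casimir value is $\frac{117}4+\frac{15}4-29$. None of these values is zero, so in each case the constituent would occur in $\caM$. This contradicts Lemma~\ref{lem:hooks}.
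\end{proof}

\subsection{Comments on the above constructions}

A vector primary of a unitary conformal theory in six dimensions has dimension at least $5$; see e.g.~\cite{CDI19}. Since $X_{\mu I}$ has dimension $1$, the module $\caM$ is not unitary. There is thus no conflict with~\cite{CDI16,Cha18}. There is none with~\cite{BHS99} either, as $\caM$ is not a sum of tensor multiplets.

Our results are classical. We make no claim about anomalies or the running of the coupling, nor about the convergence of the series in Theorem~\ref{thm:unobstructed}.

\section{Examples}\label{sec:examples}

We give a large family of exact non-abelian solutions, and then draw two consequences for adjusted connections.

\subsection{Five-dimensional super Yang--Mills theory}

We use the following theorem~\cite{Wit86,HS86}. Modulo gauge transformations, solutions of the ten-dimensional super Yang--Mills equations correspond bijectively to connections on ten-dimensional superspace with $[\nabla_\alpha,\nabla_\beta]=2\gamma^M_{\alpha\beta}\nabla_M$. The connection is built from the component fields by a local recursion that commutes with translations. Solutions of five-dimensional maximally supersymmetric Yang--Mills theory are those that do not depend on five of the spatial coordinates. They are thus described by
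\begin{equation}\label{eq:5d}
[\nabla_\alpha,\nabla_\beta]=2\gamma^m_{\alpha\beta}\nabla_m+2\gamma^I_{\alpha\beta}\Phi_I~,\qquad m=0,\ldots,4~.
\end{equation}

\begin{proposition}\label{prop:5d}
Solutions of five-dimensional maximally supersymmetric Yang--Mills theory with gauge algebra $\frg$ correspond to the $x^5$-independent rank-one flat connections whose superfields satisfy
\begin{equation}\label{eq:reduction}
A_5=0~,\qquad X_{\mu I}=\delta^5_\mu\,\Phi_I~.
\end{equation}
In particular, each of them solves the Euler--Lagrange equations of~\eqref{eq:action}.
\end{proposition}
\begin{proof}
Under $\mathsf{Spin}(1,4)\times\mathsf{Spin}(5)$, both $T$ and the ten-dimensional chiral spinors are real forms of the irreducible representation $\rep{4}{4}$, so we can identify them. By~\eqref{eq:quadrics}, the representations $\rep{5}{1}$ and $\rep{1}{5}$ each occur once among the quadratic forms. Hence $\gamma^m$ and $\gamma^I$ are non-zero real multiples of $\Gamma^m$ and $\Gamma^{5I}$. We absorb these factors into the five-dimensional coordinates and the normalization of $\Gamma^{\mu I}$. On $x^5$-independent superfields, $D_\alpha$ is then the five-dimensional superderivative, and~\eqref{eq:constraint} with~\eqref{eq:reduction} is exactly~\eqref{eq:5d}.
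\end{proof}

By Lorentz invariance, $x^5$ can be replaced by any spacelike direction. The field $X_{\mu I}$ takes over the role of the product of the constant vector field and the scalars in~\cite{LP10}. We stress that Proposition~\ref{prop:5d} embeds solutions; it does not identify the two actions.

Every real null covector is orthogonal to some spacelike direction. Five-dimensional plane waves therefore show that the complex in Theorem~\ref{thm:symbol} is not exact at any real null $p$. The fields propagate along the whole six-dimensional light cone.

\begin{corollary}
Let $\frg$ be compact and non-abelian. Then no invertible, local, translation invariant field redefinition turns the equations of motion into linear ones.
\end{corollary}
\begin{proof}
Fix a timelike momentum. If such a redefinition existed, the space of linearized plane waves with this momentum would have the same dimension around every constant solution. Around $\varphi=0$, it consists of the $\dim\frg$ gauge modes, by Theorem~\ref{thm:symbol}.

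Choose $u,v\in\frg$ with $u\neq0$ and $[v,[v,u]]=-M^2u$ for some $M>0$. Consider the constant five-dimensional solution in which $\Phi_1=v$ and all other component fields vanish. The perturbation $\delta\Phi_2=\mathrm{e}^{\mathrm{i}Mx^0}u$ solves the five-dimensional linearized equations, which reduce to $\Box\,\delta\Phi_2+[v,[v,\delta\Phi_2]]=0$. By Proposition~\ref{prop:5d}, it gives a plane wave in six dimensions with $\delta X_{52}\neq0$. There are again $\dim\frg$ gauge modes with this momentum, and they all have $\delta X_{52}=0$. The two dimensions thus differ.
\end{proof}

\subsection{Adjusted higher connections}

One might hope that a higher gauge algebra with a suitable adjustment allows for a smaller or a unitary multiplet. Irreducibility rules this out in the following setting.

\begin{theorem}\label{thm:necessity}
Let $\frL$ be an adjusted $L_\infty$-algebra as in Section~\ref{ssec:constraint}, and let $\frg=\frL_0/\mu_1(\frL_{-1})$. Consider a gauge invariant and superconformally invariant system of differential equations for an adjusted $\frL$-valued connection on superspace, possibly with further superfields. Linearize it around an invariant solution in which the connection vanishes. Suppose that the $\rep{6}{5}$ part of the $\frg$-valued curvature $F_{\alpha\beta}$ is non-zero for some linearized solution. Then $\caM$ is a subquotient of the module of gauge invariant linear observables at the origin. In particular, this module is not unitary.
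\end{theorem}
\begin{proof}
Evaluate the $\rep{6}{5}$ part of $F_{\alpha\beta}$ at the origin and apply a linear form on $\frg$. This gives observables of dimension $1$. They are gauge invariant, because the linearized transformation $\delta A=\rmd\alpha-\mu_1(\Lambda)$ changes the $\frg$-valued connection by an exact form. By supertranslation invariance, they are non-zero for a suitable linear form.

For $\xi\in\frs_{<0}$, both $\xi$ and the matrix $m$ vanish at the origin. Hence the Lie derivative of $F$ along $\xi$, evaluated on $D_\alpha$ and $D_\beta$, vanishes there, and our observables are primary. The module they generate has a unique irreducible quotient, which depends only on their dimension and representation. By Theorem~\ref{thm:irreducible}, this quotient is $\caM$.
\end{proof}

The assumption holds whenever the linearized theory contains a five-dimensional vector multiplet whose superspace connection is the $\frg$-valued one. It concerns the linearization, so it does not cover models in which this part of the curvature is at least quadratic in the fields, as in~\cite{LP10}.

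\subsection{Twisted string structures}

Finally, consider the skeletal model of twisted string structures from~\cite[Section 5.2]{GST25}. The 3-form and 4-form curvatures of an adjusted connection satisfy
\begin{equation}\label{eq:GS}
\rmd H=G-\langle F,F\rangle~,
\end{equation}
and string structures on principal 2-bundles correspond to $G=0$. In superspace, the 3-form curvature of a $(2,0)$ tensor multiplet obeys $H_{\alpha\beta\gamma}=0$~\cite{HST83}.

\begin{proposition}
Let the $\frg$-valued connection be one of the solutions of Proposition~\ref{prop:5d}. If~\eqref{eq:GS} holds with $H_{\alpha\beta\gamma}=0$ and $G=0$, then $\langle\Phi_I,\Phi_J\rangle$ is proportional to $\delta_{IJ}$.
\end{proposition}
\begin{proof}
Let $\lambda=e\otimes w+e'\otimes w'$ with $\omega(w,w')=0$. Then $\lambda\Gamma^\mu\lambda=0$, so the odd vector field $\lambda^\alpha D_\alpha$ squares to zero. Since $H_{\alpha\beta\gamma}=0$, the form $\rmd H$ vanishes on four copies of it. By~\eqref{eq:GS}, the element $\lambda^\alpha\lambda^\beta F_{\alpha\beta}$ of $\frg_\IC$ is null. By~\eqref{eq:reduction}, it is a non-zero multiple of $(e\wedge e')^5\,n^I\Phi_I$, where $n=w\wedge w'$ ranges over all null vectors in $\IC^5$. The quadratic form $\langle\Phi_I,\Phi_J\rangle n^In^J$ therefore vanishes on the null cone.
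\end{proof}

This condition already fails for the constant solution $\Phi_I=\delta_{I1}v$ with $\langle v,v\rangle\neq0$. To attach a tensor multiplet through~\eqref{eq:GS} while keeping the five-dimensional solutions, one thus needs the 4-form curvature of a principal 3-bundle.

\appendix

\section{Syzygies of matrices of rank one}\label{app:syzygies}

We write $\mathbb{S}_\kappa$ for the Schur functor of highest weight $\kappa$. Recall that $\sfH^{n,i}$ is the part of $\mathrm{Tor}_i^{\IR[\lambda]}(R,\IR)$ of internal degree $n+i$.

\begin{theorem}[\cite{Las78}, {\cite[Section 6.1]{Wey03}}, \cite{AG71}]\label{thm:syzygies}
The ring $R$ is Gorenstein of codimension $9$, and its last syzygy is the one-dimensional space $\sfH^{3,9}$. Multiplication gives perfect pairings $\sfH^{n,i}\times\sfH^{3-n,9-i}\to\sfH^{3,9}$. Moreover, $\sfH^0=\IR$ and
\begin{equation}\label{eq:lascoux}
\sfH^{1,i}_\IC=\bigoplus_{\substack{a+b=i-1\\0\leq a,b\leq2}}\mathbb{S}_{(a+1,1^{b+1})}E^*\otimes\mathbb{S}_{(b+1,1^{a+1})}W^*~.
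\end{equation}
\end{theorem}

The pairing is the theorem of Avramov and Golod that the Koszul homology of a Gorenstein ring satisfies Poincar\'e duality. The other statements are Lascoux's resolution for the $2\times2$ minors of a generic $4\times4$ matrix.

The representations $\mathbf4,\mathbf5,\mathbf{10},\mathbf{16},\mathbf{20},\mathbf{35}$ of $\mathsf{Sp}(2)$ have highest weights $(1,0)$, $(1,1)$, $(2,0)$, $(2,1)$, $(3,0)$, $(3,1)$. The table~\eqref{eq:fields} follows from~\eqref{eq:lascoux} and the branching rules
\begin{equation}
\begin{gathered}
\mathbb{S}_{(1,1)}=\mathbf5\oplus\mathbf1~,\qquad
\mathbb{S}_{(2,1)}=\mathbf{16}\oplus\mathbf4~,\qquad
\mathbb{S}_{(2,1,1)}=\mathbf{10}\oplus\mathbf5~,\\
\mathbb{S}_{(3,1)}=\mathbf{35}\oplus\mathbf{10}~,\qquad
\mathbb{S}_{(3,1,1)}=\mathbf{20}\oplus\mathbf{16}~.
\end{gathered}
\end{equation}

\begin{lemma}\label{lem:hooks}
Restrict $\sfH_\IC$ to $\mathfrak{sp}(W,\omega)$, or to $\mathfrak{sp}(E,p)$ for a symplectic form $p$. Then every irreducible constituent has a highest weight $(m_1,m_2)$ with $m_2\leq1$.
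\end{lemma}
\begin{proof}
Representations of symplectic Lie algebras are self-dual, so by Theorem~\ref{thm:syzygies} it suffices to consider $\sfH^1$. By Pieri's rule, $\mathbb{S}_{(a+1,1^{b+1})}\IC^4$ is contained in $\odot^a\IC^4\otimes\wedge^{b+2}\IC^4$. The first factor is irreducible with highest weight $(a,0)$. The highest weight of any constituent is thus the sum of $(a,0)$ and a weight of $\wedge^{b+2}\IC^4$, and the entries of such a weight lie in $\{-1,0,1\}$.
\end{proof}

\section{The superconformal algebra}\label{app:algebra}

The simple Lie superalgebra $\frs=\mathfrak{osp}(8^*|4)$ is graded by dimension,
\begin{equation}
\frs=\frs_{-1}\oplus\frs_{-1/2}\oplus\frs_0\oplus\frs_{1/2}\oplus\frs_1~,\qquad\frs_0=\IR\oplus\mathfrak{so}(1,5)\oplus\mathfrak{sp}(2)~.
\end{equation}
It acts on superspace by polynomial vector fields, with $\frs_{1/2}$ and $\frs_1$ spanned by the $\caQ_\alpha$ and the $\partial_\mu$. These vector fields satisfy $[\xi,D_\alpha]=m_\alpha{}^\beta D_\beta$ with $m$ taking values in $\frs_0$; see e.g.~\cite{Par99}. For $\xi\in\frs_{<0}$, both $\xi$ and $m$ vanish at the origin by homogeneity.

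An $\frs_0$-invariant subspace of an $\frs$-module is \uline{primary} if it is annihilated by $\frs_{<0}$. Let $V$ be a finite-dimensional irreducible $\frs_0$-module with dimension $\Delta$ and highest weights $(l_1,l_2,l_3)$ for $\mathfrak{so}(1,5)$ and $(m_1,m_2)$ for $\mathfrak{sp}(2)$. Any module generated by a primary copy of $V$ is a quotient of the induced module $U(\frs)\otimes_{U(\frs_{\leq0})}V$, and the latter has a unique irreducible quotient.

The quadratic Casimir element acts on a module of highest weight $\Lambda$ by $(\Lambda,\Lambda+2\rho)$; see~\cite{Mus12}. Here $\Lambda=(-\Delta,l_1,l_2,l_3\,|\,m_1,m_2)$, and the form is positive on the first four entries and negative on the last two. The even and odd positive roots give $\rho=(3,2,1,0\,|\,2,1)-(4,0,0,0\,|\,0,0)$. The Casimir value of $V$ is therefore
\begin{equation}\label{eq:casimir}
\begin{gathered}
c(V)=\Delta(\Delta+2)+c_L-c_R~,\\
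c_L=l_1(l_1+4)+l_2(l_2+2)+l_3^2~,\qquad c_R=m_1(m_1+4)+m_2(m_2+2)~.
\end{gathered}
\end{equation}
The Lorentz representations $\mathbf1,\mathbf4,\mathbf6,\mathbf{15},\mathbf{10}$ have $c_L=0,\frac{15}4,5,8,9$, and all others have larger values.

\begin{lemma}\label{lem:descendant}
Suppose that an $\frs$-module contains $V$ as a primary subspace. Then it also contains every irreducible constituent $V'$ of $\frs_{1/2}\otimes V$ with $c(V')\neq c(V)$.
\end{lemma}
\begin{proof}
Suppose that $V'$ lies in the kernel of the map from the induced module. Then $\frs_{-1/2}V'$ lies in the intersection of this kernel with $V$, which is zero. Hence $V'$ is primary in the induced module, and the Casimir element acts on it by $c(V')$. It acts on the whole induced module by $c(V)$, so $c(V')=c(V)$.
\end{proof}

\begin{thebibliography}{EHSW22}

\bibitem[AG71]{AG71}
L.~L.~Avramov and E.~S.~Golod, {\em Homology algebra of the Koszul complex of a local Gorenstein ring,} Math. Notes {\bf 9} (1971) 30.

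\bibitem[BBIS26]{BBIS26}
I.~L.~Buchbinder, A.~S.~Budekhina, E.~A.~Ivanov, and K.~V.~Stepanyantz, {\em One-loop finiteness in higher-derivative 6D, $\mathcal N=(1,0)$ super Yang--Mills--hypermultiplet system,} arXiv:2603.27567.

\bibitem[Ber01]{Ber01}
N.~Berkovits, {\em Covariant quantization of the superparticle using pure spinors,} JHEP {\bf 0109} (2001) 016 [hep-th/0105050].

\bibitem[BHS99]{BHS99}
X.~Bekaert, M.~Henneaux, and A.~Sevrin, {\em Deformations of chiral two-forms in six dimensions,} Phys. Lett. B {\bf 468} (1999) 228 [hep-th/9909094].

\bibitem[CDI16]{CDI16}
C.~C\'ordova, T.~T.~Dumitrescu, and K.~Intriligator, {\em Deformations of superconformal theories,} JHEP {\bf 1611} (2016) 135 [arXiv:1602.01217].

\bibitem[CDI19]{CDI19}
C.~C\'ordova, T.~T.~Dumitrescu, and K.~Intriligator, {\em Multiplets of superconformal symmetry in diverse dimensions,} JHEP {\bf 1903} (2019) 163 [arXiv:1612.00809].

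\bibitem[Ced14]{Ced14}
M.~Cederwall, {\em Pure spinor superfields -- an overview,} arXiv:1307.1762.

\bibitem[Cha18]{Cha18}
C.-M.~Chang, {\em 5d and 6d SCFTs have no weak coupling limit,} arXiv:1810.04169.

\bibitem[CJPS24]{CJPS24}
M.~Cederwall, S.~Jonsson, J.~Palmkvist, and I.~Saberi, {\em Canonical supermultiplets and their Koszul duals,} arXiv:2304.01258.

\bibitem[Cra04]{Cra04}
M.~Crainic, {\em On the perturbation lemma, and deformations,} math/0403266.

\bibitem[EHSW22]{EHSW22}
R.~Eager, F.~Hahner, I.~Saberi, and B.~R.~Williams, {\em Perspectives on the pure spinor superfield formalism,} arXiv:2111.01162.

\bibitem[ESW21]{ESW21}
R.~Eager, I.~Saberi, and J.~Walcher, {\em Nilpotence varieties,} Ann. Henri Poincar\'e {\bf 22} (2021) 1319 [arXiv:1807.03766].

\bibitem[GST25]{GST25}
G.~Gagliardo, C.~Saemann, and R.~Tellez-Dominguez, {\em Principal 3-bundles with adjusted connections,} arXiv preprint, May 2025.

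\bibitem[How91]{How91}
P.~S.~Howe, {\em Pure spinor lines in superspace and ten-dimensional supersymmetric theories,} Phys. Lett. B {\bf 258} (1991) 141.

\bibitem[HS86]{HS86}
J.~Harnad and S.~Shnider, {\em Constraints and field equations for ten dimensional super Yang--Mills theory,} Commun. Math. Phys. {\bf 106} (1986) 183.

\bibitem[HST83]{HST83}
P.~S.~Howe, G.~Sierra, and P.~K.~Townsend, {\em Supersymmetry in six dimensions,} Nucl. Phys. B {\bf 221} (1983) 331.

\bibitem[ISZ05]{ISZ05}
E.~A.~Ivanov, A.~V.~Smilga, and B.~M.~Zupnik, {\em Renormalizable supersymmetric gauge theory in six dimensions,} Nucl. Phys. B {\bf 726} (2005) 131 [hep-th/0505082].

\bibitem[Lam19]{Lam19}
N.~Lambert, {\em (2,0) Lagrangian structures,} arXiv:1908.10752.

\bibitem[Las78]{Las78}
A.~Lascoux, {\em Syzygies des vari\'et\'es d\'eterminantales,} Adv. Math. {\bf 30} (1978) 202.

\bibitem[LP10]{LP10}
N.~Lambert and C.~Papageorgakis, {\em Nonabelian (2,0) tensor multiplets and 3-algebras,} JHEP {\bf 1008} (2010) 083 [arXiv:1007.2982].

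\bibitem[LW25]{LW25}
M.~Ludewig and K.~Waldorf, {\em Classification of adjustments on central crossed modules,} arXiv:2510.19607.

\bibitem[MS04]{MS04}
M.~Movshev and A.~Schwarz, {\em On maximally supersymmetric Yang--Mills theories,} Nucl. Phys. B {\bf 681} (2004) 324 [hep-th/0311132].

\bibitem[Mus12]{Mus12}
I.~M.~Musson, {\em Lie superalgebras and enveloping algebras,} American Mathematical Society, 2012.

\bibitem[Par99]{Par99}
J.-H.~Park, {\em Superconformal symmetry in six dimensions and its reduction to four,} Nucl. Phys. B {\bf 539} (1999) 599 [hep-th/9807186].

\bibitem[RSW26]{RSW26}
D.~Rist, C.~Saemann, and M.~Wolf, {\em Explicit non-Abelian gerbes with connections,} J. Phys. A {\bf 59} (2026) 035201 [arXiv:2203.00092].

\bibitem[SS18]{SS18}
C.~Saemann and L.~Schmidt, {\em Towards an M5-brane model I: A 6d superconformal field theory,} J. Math. Phys. {\bf 59} (2018) 043502 [arXiv:1712.06623].

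\bibitem[SS20]{SS20}
C.~Saemann and L.~Schmidt, {\em Towards an M5-brane model II: Metric string structures,} Fortschr. Phys. {\bf 68} (2020) 2000051 [arXiv:1908.08086].

\bibitem[SSW11]{SSW11}
H.~Samtleben, E.~Sezgin, and R.~Wimmer, {\em (1,0) superconformal models in six dimensions,} JHEP {\bf 1112} (2011) 062 [arXiv:1108.4060].

\bibitem[SW14]{SW14}
C.~Saemann and M.~Wolf, {\em Six-dimensional superconformal field theories from principal 3-bundles over twistor space,} Lett. Math. Phys. {\bf 104} (2014) 1147 [arXiv:1305.4870].

\bibitem[Wal26]{Wal26}
K.~Waldorf, {\em Adjusted connections on non-abelian bundle gerbes,} arXiv:2604.24513.

\bibitem[Wey03]{Wey03}
J.~Weyman, {\em Cohomology of vector bundles and syzygies,} Cambridge University Press, 2003.

\bibitem[Wit86]{Wit86}
E.~Witten, {\em Twistor-like transform in ten dimensions,} Nucl. Phys. B {\bf 266} (1986) 245.

\end{thebibliography}

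\end{document}
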